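\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcm}{lcm}
\def\Nset{{\mathbb N}}
\def\Zset{{\mathbb Z}}
\def\abf{{\mathbf a}}
\def\bbf{{\mathbf b}}
\def\ebf{{\mathbf e}}
\def\kbf{{\mathbf k}}
\def\mbf{{\mathbf m}}
\def\nbf{{\mathbf n}}
\def\pbf{{\mathbf p}}
\def\qbf{{\mathbf q}}
\def\tbf{{\mathbf t}}
\def\xbf{{\mathbf x}}
\def\ybf{{\mathbf y}}
\def\Acal{{\mathcal A}}
\def\Bcal{{\mathcal B}}

\title{Standard monomials of simplicial toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the degree bounds of Hellus, Hoa and St\"uckrad for
Gr\"obner bases of simplicial toric ideals. The identity behind it also leads
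to the Eisenbud-Goto bound for these Gr\"obner bases.
\end{abstract}

\section*{Introduction}

Let $I$ be a homogeneous prime ideal without linear forms in a polynomial ring
$R$. By Bayer and Stillman \cite{BS}, the regularity of $I$ bounds the degrees
in its reduced reverse lexicographic Gr\"obner basis after a generic change of
coordinates. Eisenbud and Goto \cite{EG} proposed $\deg(R/I)-\codim(R/I)+1$ as
a bound for the regularity. Their conjecture fails in general \cite{MP}, but
this number remains a natural target for toric ideals. For them one wants to
keep the given coordinates, in which the equations are binomials.

Let $I$ define the ring $K[S]$ of a homogeneous simplicial affine semigroup
with reduction number $r(S)$. The main theorem of Hellus, Hoa and St\"uckrad
\cite{HHS,HHS2} says that, for the reverse lexicographic order and for certain
elimination orders, $I$ has a Gr\"obner basis of degree at most
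$$\max\{r(S)+1,\ 2r(S)-1\}\ \leq\ \max\{2,\ 2(\deg K[S]-\codim K[S])-1\}.$$
They also raised the following problem, which is stated in \cite{HHS2} as a
conjecture for the reverse lexicographic order.

\smallskip
{\bf Question}: {\it Can the right-hand bound for the degree be lowered to
$\deg K[S]-\codim K[S]+1$?}
\smallskip

In Section \ref{A} we read off the main theorem from one identity. A minimal
generator of the initial ideal is either a variable times a monomial of degree
at most $r(S)$, or its image in $K[S]$ is the least common multiple of two such
monomials which are not coprime (Theorem \ref{A1}). Two ingredients come from
\cite{HHS}: cancelling common variables, and using $r(S)$ to bound the degree
in the variables which do not correspond to vertices. The other steps of that
proof are no longer needed. These are the minimal counterexample, the rewriting
of its second term, the distinction between term orders, and the estimate of
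coordinate sums with the analysis of its equality case. Least common multiples
also appear in Hanyu's description of generators of the reverse lexicographic
initial ideal \cite[Section 3]{Ha}, which is obtained from the Ap\'ery set of
$S$. The second inequality above rests on the bound for $r(S)$ due to Hoa and
St\"uckrad \cite{HS}, and we include a proof of it. We also recover the other
general bound of \cite{HHS} (Theorem \ref{A4}) and show that $2r(S)-1$ is
attained for every value $r(S)\geq 2$.

Section \ref{B} is not needed for these results. There the same identity is
used to answer the Question affirmatively (Theorem \ref{B1}). To our knowledge
this was known only in special cases, such as those in \cite[Section 2]{HHS},
some of which required a computer. The closest work is that of Nitsche
\cite{Ni} on the regularity, from which we take the method of counting residue
classes of partial sums. We claim nothing about the regularity itself. None of
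the cited results is assumed in our proofs.

\smallskip
{\it Notation}: We follow \cite{HHS}. Vectors are printed in bold, $b_i$ is the
$i$-th entry of $\bbf$, and $\xbf^\mbf$, $\ybf^\nbf$, $\tbf^\bbf$ are monomials
in $x_1,\dots,x_c$, in $y_1,\dots,y_d$ and in $t_1,\dots,t_d$, respectively.
Divisibility among the $\tbf^\bbf$ always refers to the polynomial ring
$K[\tbf]$.

\section{Bounds}\label{A}

Fix a field $K$ and integers $c,\alpha\geq 2$. Let $M_{\alpha,d}$ be the set of
vectors in $\Nset^d$ with coordinate sum $\alpha$, and let $\ebf_j$ be $\alpha$
times the $j$-th unit vector. Let $S$ be generated by a set
$$\Acal=\{\ebf_1,\dots,\ebf_d,\abf_1,\dots,\abf_c\}\subseteq M_{\alpha,d}$$
of $c+d$ elements, so that $\codim K[S]=c$. The simplicial toric ideal
$I_\Acal$ is the kernel of
$$\varphi:K[\xbf,\ybf]\longrightarrow K[\tbf],\qquad
x_i\mapsto\tbf^{\abf_i},\quad y_j\mapsto t_j^\alpha .$$
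We give $x_i,y_j$ degree $1$ and $t_j$ degree $1/\alpha$, so that $\varphi$
preserves degrees. The reduction number $r(S)$ is the smallest $r\geq1$ with
$(r+1)\Acal=\{\ebf_1,\dots,\ebf_d\}+r\Acal$, where $r\Acal$ is the $r$-fold
sumset. This equality says that every monomial of degree $r+1$ has the same
image as a monomial divisible by some $y_j$.

Throughout the paper the term order is arbitrary, subject to one condition:
\begin{itemize}
\item[$(\dagger)$] {\it Among monomials of the same degree, those in $K[\xbf]$
are bigger than all others.}
\end{itemize}
This covers both kinds of orders treated in \cite{HHS}: the reverse
lexicographic order with $x_1>\dots>x_c>y_1>\dots>y_d$, and the orders which
first compare the degree in $\xbf$.

A monomial is {\it standard} if it lies outside $\ini(I_\Acal)$, or
equivalently, if it is the smallest monomial with its image under $\varphi$.
Divisors of standard monomials are standard, and so are proper divisors of
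minimal generators of $\ini(I_\Acal)$. The degrees of these generators are the
degrees in the reduced Gr\"obner basis.

\begin{Theorem}[{\cite[Theorem 1.1]{HHS}}]\label{A1}
All elements of the reduced Gr\"obner basis of $I_\Acal$ have degree at most
$\max\{r(S)+1,\ 2r(S)-1\}$.
\end{Theorem}

\begin{proof}
Let $u=\xbf^\mbf\ybf^\nbf$ be a minimal generator of $\ini(I_\Acal)$, and
$v=\xbf^\pbf\ybf^\qbf$ the standard monomial with the same image. They are
coprime, since cancelling a common variable would leave a non-standard proper
divisor of $u$. So the cofactors $\varphi(\ybf^\nbf)$ and $\varphi(\ybf^\qbf)$
are coprime, which means that
\begin{equation}\label{E1}
\varphi(u)=\lcm\bigl(\varphi(\xbf^\mbf),\varphi(\xbf^\pbf)\bigr).
\end{equation}
By $(\dagger)$ and the definition of $r(S)$, standard monomials in $K[\xbf]$
have degree at most $r(S)$. If $\nbf=0$, this gives $\deg u\leq r(S)+1$. If
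$\nbf\neq0$, both $\xbf^\mbf$ and $\xbf^\pbf$ are standard. Their images are
not coprime, for otherwise (\ref{E1}) would give
$\varphi(\xbf^\pbf)=\varphi(\ybf^\nbf)$ with $\xbf^\pbf>\ybf^\nbf$. Hence
\begin{equation}\label{E2}
\deg u<\deg\xbf^\mbf+\deg\xbf^\pbf\leq 2r(S). \qedhere
\end{equation}
\end{proof}

In \cite{HHS2} this bound was not expected to be attained for large $r(S)$. In
fact it is attained already for $d=3$.

\begin{Example}\label{A1b}
Let $k\geq2$, $N=2k+1$ and $\alpha=kN$. Let $\Acal$ consist of $\ebf_1$,
$\ebf_2$,
$$\abf_1=(\alpha-1,0,1),\qquad \abf_2=(N-1,\alpha-N,1),$$
and the set $\Bcal=\{\bbf\in M_{\alpha,3}:\ N\mid b_2,\ b_3>k\}$, which
contains $\ebf_3$.

Take a sum of $k+1$ elements of $\Acal\setminus\{\ebf_1,\ebf_2,\ebf_3\}$. Its
third coordinate exceeds $k$. Subtracting copies of the $\ebf_j$ we reach a
vector $\bbf\in\Nset^3$ with $b_1<\alpha$, $b_2\leq\alpha-N$, $N\mid b_2$ and
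$k<b_3\leq\alpha+k$. Its coordinate sum is $\alpha$ or $2\alpha$. In the first
case $\bbf\in\Bcal$. In the second $b_3\geq 2k+2$, and
$$\bbf=(\alpha-b_2-k-1,\ b_2,\ k+1)+(\alpha+k+1-b_3,\ 0,\ b_3-k-1)
\in\Bcal+\Bcal .$$
As $k+1\geq3$, at least one $\ebf_j$ was subtracted. Thus $r(S)\leq k$.

The coprime monomials $x_1^ky_2^{k-1}$ and $x_2^ky_1^{k-1}$ have the same
image. By the exponent of $t_3$, every monomial with this image has
$\xbf$-part $x_1^{k-j}x_2^j$. By the exponent of $t_2$ we have $\alpha\mid jN$,
so $j=0$ or $j=k$. Hence there is no third such monomial, and the bigger of the
two is a minimal generator of $\ini(I_\Acal)$. It has degree $2k-1$, and
Theorem \ref{A1} forces $r(S)=k$.
\end{Example}

To pass to the multiplicity, let $\Gamma$ be the image of $S$ in
$(\Zset/\alpha\Zset)^d$, which is a subgroup. The ring $K[S]$ is a finite
module over $K[t_1^\alpha,\dots,t_d^\alpha]$, and the monomials in each residue
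class span a direct summand of rank one. Hence $\deg K[S]=\sharp\Gamma$.

For a monomial $f\in K[\xbf]$, let $[f]\in\Gamma$ be the {\it class} of the
exponent of $\varphi(f)$, so that $[fg]=[f]+[g]$. The classes
$0,[x_1],\dots,[x_c]$ are distinct, because all entries of the $\abf_i$ are
less than $\alpha$. Let $\Omega$ be the set of the remaining classes. Then
$$\sharp\Omega=\deg K[S]-\codim K[S]-1 .$$
The next lemma is known. Part (iii) is \cite[Theorem 1.1]{HS}, and the argument
is the one indicated in \cite[Section 2]{Ni}.

\begin{Lemma}\label{A2}
Let $f\in K[\xbf]$ be a standard monomial.
\begin{itemize}
\item[{\rm (i)}] If $\deg f\geq2$, then $[f]\in\Omega$.
\item[{\rm (ii)}] No proper divisor of $f$ has class $[f]$.
\item[{\rm (iii)}] $r(S)\leq\sharp\Omega+1=\deg K[S]-\codim K[S]$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Suppose $[f]=[h]$ with $h\in\{1,x_1,\dots,x_c\}$. The exponents in
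$\varphi(h)$ are less than $\alpha$, so $\varphi(f)=\varphi(h\ybf^\kbf)$ with
$\kbf\in\Nset^d$. Degrees give $\kbf\neq0$, so $f$ is not standard by
$(\dagger)$.

(ii) The quotient is a standard monomial other than $1$, so its class is not
$0$.

(iii) We may assume $r(S)\geq2$. By the minimality of $r(S)$ there is a
standard monomial of degree $r(S)$ in $K[\xbf]$. A chain of its divisors of
degrees $2,\dots,r(S)$ gives $r(S)-1$ distinct elements of $\Omega$.
\end{proof}

Since $\max\{r+1,2r-1\}=\max\{2,2r-1\}$ for all integers $r\geq1$, Theorem
\ref{A1} and Lemma \ref{A2}(iii) complete the proof of the main theorem:

\begin{Theorem}[{\cite[Theorem 1.4]{HHS}}]\label{A3}
All elements of the reduced Gr\"obner basis of $I_\Acal$ have degree at most
$\max\{2,\ 2(\deg K[S]-\codim K[S])-1\}$.
\end{Theorem}

The bound in terms of $c$ and $\alpha$ also follows from (\ref{E2}).

\begin{Theorem}[{\cite[Theorem 1.6]{HHS}}]\label{A4}
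All elements of the reduced Gr\"obner basis of $I_\Acal$ have degree at most
$\max\{c,\ \alpha,\ c(\alpha-1)-1\}$.
\end{Theorem}

\begin{proof}
Take $u,v$ as in the proof of Theorem \ref{A1}, and put $z=x_1\cdots x_c$. No
$x_i^\alpha$ is standard, since its class is $0$. If $\nbf\neq0$, the product
of the coprime standard monomials $\xbf^\mbf,\xbf^\pbf$ therefore divides
$z^{\alpha-1}$, and (\ref{E2}) gives $\deg u<c(\alpha-1)$. If $\nbf=0$, then
$u$ is some $x_i^\alpha$ or divides $z^{\alpha-1}$. Only $u=z^{\alpha-1}$ needs
attention, and we treat it as in \cite{HHS}. Here $v\in K[\ybf]$, so
$0=[u]=-[z]$. Thus $z$ is not standard, and $u=z$ has degree $c$.
\end{proof}

\section{Eisenbud-Goto bound}\label{B}

Theorem \ref{A3} estimates the two summands in (\ref{E2}) separately. A finer
count of classes removes the factor $2$ and answers the Question.

\begin{Theorem}\label{B1}
For every term order satisfying $(\dagger)$, all elements of the reduced
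Gr\"obner basis of $I_\Acal$ have degree at most $\deg K[S]-\codim K[S]+1$.
\end{Theorem}

With $u,v$ as in the proof of Theorem \ref{A1}, we must show that
$\deg u\leq\sharp\Omega+2$. For $\nbf=0$ this follows from $\deg u\leq r(S)+1$
and Lemma \ref{A2}(iii). From now on let $\nbf\neq0$, and put $f=\xbf^\mbf$ and
$g=\xbf^\pbf$. These are coprime standard monomials of the same class $\sigma$.
Neither is $1$, because their images have a common factor.

\begin{Lemma}\label{B2}
If a standard monomial $w\in K[\xbf]$ involves two different variables, then
$2\deg w\leq\sharp\Omega+3$.
\end{Lemma}

\begin{proof}
Write $w=x_ix_jh$ with $i\neq j$, and let $s=\deg h$. Choose a chain
$h_1\mid\dots\mid h_s$ of divisors of $h$ with $\deg h_k=k$. By Lemma
\ref{A2}(i), the $2s+1=2\deg w-3$ monomials $x_ih_k$, $x_jh_k$ and $w$ have
classes in $\Omega$. We check that these are distinct. By Lemma \ref{A2}(ii)
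and symmetry, it suffices to exclude $[x_ih_k]=[x_jh_l]$ with $k\leq l$. This
would give $[x_i]=[x_jh_l/h_k]$, but the latter class is $[x_j]$ or lies in
$\Omega$.
\end{proof}

The following refinement of (\ref{E2}) is Nitsche's argument for ``crossless''
sequences \cite[Section 2]{Ni}.

\begin{Lemma}\label{B3}
If $f=f_1\cdots f_k$ and $g=g_1\cdots g_k$ with $[f_i]=[g_i]\neq0$ for all $i$,
then $\deg u\leq\deg f+\deg g-k$.
\end{Lemma}

\begin{proof}
The exponent of $\gcd(\varphi(f_i),\varphi(g_i))$ is congruent modulo $\alpha$
to that of $\varphi(f_i)$. So it is non-zero and its coordinate sum is a
multiple of $\alpha$. Thus each of these $k$ monomials has degree at least $1$.
Their product divides $\gcd(\varphi(f),\varphi(g))$, and (\ref{E1}) applies.
\end{proof}

\begin{Lemma}\label{B4}
No monomial $h$ with $h^2\mid fg$ has class $\sigma$.
\end{Lemma}

\begin{proof}
Suppose $[h]=\sigma$. Since $\varphi(h)^2$ divides $\varphi(uv)=\varphi(u)^2$,
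the monomial $\varphi(h)$ divides $\varphi(u)$. The classes agree, so
$\varphi(u)=\varphi(w)$ for some $w=h\ybf^\kbf$. Now $\varphi(uv)=\varphi(w^2)$
shows that $2\kbf-\nbf-\qbf\in\Nset^d$ and that $fg/h^2$ has the same image as
$\ybf^{2\kbf-\nbf-\qbf}$. By $(\dagger)$ we get
$\ybf^{2\kbf-\nbf-\qbf}\leq fg/h^2$, that is, $w^2\leq uv$. As $uv<u^2$, it
follows that $w<u$. Then $w$ is coprime to $u$, for the same reason as $v$ is.
Hence $h^2\mid g$. So $h$ is a proper divisor of $g$ of the same class,
contrary to Lemma \ref{A2}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
If neither $f$ nor $g$ is a power of a variable, then (\ref{E2}) and Lemma
\ref{B2} give $\deg u\leq\deg f+\deg g-1\leq\sharp\Omega+2$.

All properties of $f,g$ used below are symmetric, so we may assume that $f=x^l$
for a variable $x$. Put $\xi=[x]$, $\lambda=\deg g$ and
$$P=\{0,\ \xi,\ 2\xi,\ \dots,\ l\xi=\sigma\}.$$
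By Lemma \ref{A2} these $l+1$ classes are distinct, and all but the first two
lie in $\Omega$. If $\lambda\leq2$, then (\ref{E2}) gives
$\deg u\leq l+1\leq\sharp\Omega+2$. So let $\lambda\geq3$.

Let $h$ be the monomial for which $g/h^2$ is squarefree, and let $s=\deg h$.
Call a divisor $w$ of $h$ {\it special of index} $i$ if $[w]=i\xi$ with
$0\leq i\leq l$. Only $w=1$ has index $0$. Every index is less than $l/2$,
since otherwise $x^{l-i}w$ would contradict Lemma \ref{B4}. Choose a special
divisor $h^*$ of maximal index $i^*$, and a chain
$$1=h_0\mid h_1\mid\dots\mid h_s=h,\qquad \deg h_j=j,$$
which passes through $h/h^*$. Let $\kappa$ be the number of special monomials
among $h_1,\dots,h_s$.

\medskip
{\bf Claim 1}: $\deg u\leq l+\lambda-2\kappa-1$.

We first show that the indices increase strictly along the chain. No divisor
$w\neq1$ of $h/h^*$ is special, for $wh^*$ would be special of index greater
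than $i^*$. Hence, if $h_j,h_k$ with $0<j<k$ are special of indices $i,i'$,
then $h_k/h_j$ divides $h^*$. The quotient has class $(i^*+i-i')\xi$, and
$i^*+i-i'<l$. So the maximality of $i^*$ gives $i\leq i'$, and Lemma
\ref{A2}(ii) gives $i\neq i'$.

Let $1=w_0,w_1,\dots,w_\kappa$ be the special members of the chain, with
indices $0=i_0<i_1<\dots<i_\kappa<l/2$. The claim follows from Lemma \ref{B3},
applied to the following factorizations into $2\kappa+1$ factors:
$$f=x^{\,l-2i_\kappa}\prod_{\nu=1}^\kappa\bigl(x^{\,i_\nu-i_{\nu-1}}\bigr)^2,
\qquad
g=\frac{g}{w_\kappa^2}\prod_{\nu=1}^\kappa
\Bigl(\frac{w_\nu}{w_{\nu-1}}\Bigr)^2 .$$

\medskip
{\bf Claim 2}: $\sharp(\Omega\setminus P)\geq\lambda-2\kappa-2$.

Let $V$ be the set of variables dividing $g$, and $H$ the set of non-special
$h_j$ with $j\geq2$. Then $\sharp H\geq s-1-\kappa$. By Lemma \ref{A2}, and
because $x\notin V$, the members of $H\cup V$ have distinct classes, all
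outside $P$. Since $\sigma-P=P$, the same holds for the monomials $g/w'$ with
$w'\in H\cup V$. These have degree at least $2$, as $\lambda\geq3$. Thus
$\Omega\setminus P$ contains the two families
$$[w]\quad(w\in H)\qquad\text{and}\qquad[g/w']\quad(w'\in H\cup V).$$
Suppose $[w]=[g/w']$. Then $ww'$ is a divisor of $g$ of class $\sigma$, so
$ww'=g$ by Lemma \ref{A2}(ii). Both factors have degree at most $s$, which
forces $w=w'=h$. So the families have at most $\varepsilon$ classes in common,
where $\varepsilon=1$ if $g=h^2$ and $\varepsilon=0$ otherwise. In both cases
$\sharp V-\varepsilon\geq\deg(g/h^2)=\lambda-2s$. Therefore
$$\sharp(\Omega\setminus P)\geq2\,\sharp H+\sharp V-\varepsilon
\geq2(s-1-\kappa)+\lambda-2s=\lambda-2\kappa-2 .$$

\medskip
The two claims give
$\sharp\Omega\geq(l-1)+(\lambda-2\kappa-2)\geq\deg u-2$, as required.
\end{proof}

Some condition on the order is necessary in Theorems \ref{A1} and \ref{B1}. By
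\cite[Example 1.5]{HHS}, both bounds fail for the lexicographic order when
$\Acal=\{(4,0),(3,1),(1,3),(0,4)\}$.

\end{document}
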